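\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\title{Asymptotic expansions and exact growth of Jacobi partial theta functions of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bringmann, Folsom, and Milas found the asymptotic expansion of rank one Jacobi partial theta functions as $\tau\to0$ vertically, for each value of the elliptic variable $z$, and asked for an extension to higher rank. We give one for every positive definite lattice, every rational cone, and every $z\in\C^n$. It comes from an exact formula on $\C^n\times\mathbb H$, contains all exponentially small terms, and has a version that is uniform in $z$ and $\arg\tau$. We then determine the exponential growth rate at every $z$, walls included, provided that the vertex of the cone is the origin or lies off a fixed hypersurface. An example shows that some vertices must be excluded.
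\end{abstract}

\maketitle

\section{Introduction}

Let $L\subset\R^n$ be a lattice of rank $n$, and let $C$ be a \emph{rational cone}, that is, the set of nonnegative combinations of finitely many vectors of $L$. For $d\in\R^n$, this paper studies the \emph{Jacobi partial theta function}
\[
F_{C,d}(z;\tau):=\sum_{m\in C\cap L}e\big((m+d)\cdot z\big)\,q^{\frac12(m+d)^2}\qquad(z\in\C^n,\ \tau\in\mathbb H).
\]
We write $e(\xi):=e^{2\pi i\xi}$ and $q:=e(\tau)$. The dot product is extended bilinearly to $\C^n$, and $u^2:=u\cdot u$. Throughout,
\[
z=x+iy\quad(x,y\in\R^n),\qquad \tau=it,\qquad t=s^2,
\]
where $|\arg s|<\pi/4$ when $\tau\in\mathbb H$. For $z=d=0$ these are the cone theta functions of \cite{FKR}. Linear combinations of the $F_{C,d}$ and their derivatives give false theta functions, and also the numerators of regularized characters of singlet vertex algebras \cite{CM,CMW}.

In rank one, take $L=\ell\Z$ and $C=\R_{\ge0}$, so that $F_{C,d}(z;2\tau)$ is the function $F_{d,\ell}(z;\tau)$ of \cite{BFM}. Bringmann and Kim \cite{BK} expanded it for small $z$. Bringmann, Folsom, and Milas \cite[Theorem 1.1, Corollary 1.2]{BFM} then found its expansion and its main term as $t\to0^+$ for each fixed $z\in\C$. The answer depends on the region containing $z$, an instance of Stokes' phenomenon. They posed the higher rank problem in \cite[Section 7]{BFM}.

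Creutzig and Milas \cite{CM} took up this problem. For cones generated by a basis of $L$ they proved transformation formulas when no coordinate of $z$ is real, and they computed limits of quotients of characters in two regions of the parameter space. Han, Li, Sauzin, and Sun \cite{HLSS} described rank one series with periodic coefficients exactly by Borel summation. Modular completions of false theta functions were constructed in \cite{BN,BKMN}. Without the elliptic variable, Murakami \cite{Mu} obtained transformation formulas and expansions in powers of $\tau^{1/2}$ in any rank; see also the Euler--Maclaurin expansions of \cite{BV}. To our knowledge, neither the expansion nor the order of growth was known in higher rank for unrestricted $z$.

Our first result solves the problem of \cite{BFM}. It requires some notation. For a subspace $S$ spanned by lattice vectors, write $u=u_S+u^S$ with $u_S\in S\otimes\C$ and $u^S\in S^\perp\otimes\C$. Let $L_S:=L\cap S$, let $\vol_S$ be its covolume, and let $L_S^*\subset S$ be its dual lattice. A face $G$ of $C$ has span $V_G$ and relative interior $G^\circ$, and we abbreviate the index $V_G$ to $G$. Fix $\eta\in V_G^\perp$ with $m\cdot\eta>0$ for $m\in C\setminus G$. For $w_G\in L_G^*$, put
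\begin{equation}\label{defR}
R_G(w):=\frac1{\vol_G}\sum_{m\in((C+V_G)\cap L)/L_G}e\big((m+d)\cdot w\big),\qquad
M_G(w;s):=\int_{V_G^\perp}R_G(w+su)\,e^{-\pi u^2}du.
\end{equation}
The series converges for $\im w$ near $\eta$ and is continued meromorphically in $w^G$; see \eqref{rational}. If $C$ is generated by a basis $a_1,\dots,a_n$ of $L$, then simply
\[
R_G(w)=\frac{e(d\cdot w)}{\vol_G\prod_{a_j\notin G}(1-e(a_j\cdot w))}.
\]
When the domain of integration meets a pole, $R_G(w+su)$ means the distribution
\begin{equation}\label{bv}
\lim_{\delta\to0^+}\lim_{\epsilon\to0^+}R_G\big(w+e^{i\delta}s(u+i\epsilon\eta)\big).
\end{equation}
Expand $R_G(w+su)=\sum_{\nu\ge-n}R_{G,\nu}(w;u)s^\nu$ and set
\[
c_{G,\nu}(w):=\int_{V_G^\perp+i\eta}R_{G,\nu}(w;u)\,e^{-\pi u^2}du.
\]
If $R_G$ is holomorphic at $w$, then only even $\nu=2a\ge0$ occur, and $c_{G,2a}=\Delta^aR_G/((4\pi)^aa!)$, with $\Delta$ the Laplacian of $V_G^\perp$. Finally, call a pair $(G,k)$ with $k\in L_G^*$ \emph{active} if
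\begin{equation}\label{active}
\im\Big(e^{-i\delta}\,\frac{k-z_G}{s}\Big)\in G^\circ\quad\text{for all sufficiently small }\delta>0.
\end{equation}

\begin{theorem}\label{main}
Let $L$, $C$, and $d$ be arbitrary.
\begin{itemize}[leftmargin=*,align=left]
\item[\rm(i)] For all $z\in\C^n$ and $\re t>0$, we have the absolutely convergent expansion
\begin{equation}\label{exact}
F_{C,d}(z;it)=\sum_{(G,k)\ \mathrm{active}}s^{-\dim G}\,e^{-\frac\pi t(k-z_G)^2}\,M_G\big(k+z^G;s\big).
\end{equation}
\item[\rm(ii)] Let $z\in\C^n$, $|\theta|<\pi/2$, $B\in\R$, and $N\in\N_0$. As $t\to0$ with $\arg t=\theta$,
\[
F_{C,d}(z;it)=\sum_{\substack{(G,k)\ \mathrm{active}\\ \re(e^{-i\theta}(k-z_G)^2)\le B}}
\frac{e^{-\frac\pi t(k-z_G)^2}}{s^{\dim G}}\Big(\sum_{\nu<N}c_{G,\nu}\big(k+z^G\big)s^\nu+O\big(|s|^N\big)\Big)+O\Big(e^{-\frac{\pi B}{|t|}}\Big).
\]
\end{itemize}
\end{theorem}

The case $n=1$, $\theta=B=0$ is \cite[Theorem 1.1]{BFM}. There the face $\{0\}$ gives the power series, and the face $C$ gives the exponential terms that appear for $y<0$. As in \cite{BFM}, the coefficients blow up near the poles of $R_G$. Theorem \ref{uniform} removes this defect by expanding $M_G$ in generalized error functions. Its error bound is explicit in $N$ and uniform in $k$, in $z\in\C^n$, and in $\tau\in\mathbb H$ with $|\tau|\le1$. Thus $z$ may move with $\tau$, and $\tau$ may approach $0$ tangentially.

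We turn to main terms as $t\to0^+$. Define
\[
h(z):=\max_{G:\ -y_G\in G^\circ}\Big(|y_G|^2-\dist\big(x_G,L_G^*\big)^2\Big).
\]
The smallest face always takes part in the maximum. Call $(G,k)$ \emph{dominant} if $-y_G\in G^\circ$ and $|y_G|^2-|k-x_G|^2=h(z)$.

\begin{corollary}\label{lead}
Let $C$ be generated by a basis $a_1,\dots,a_n$ of $L$. For all $d$ and $z$, as $t\to0^+$,
\[
F_{C,d}(z;it)=\sum_{(G,k)\ \mathrm{dominant}}\omega(G,H)\,R_H(w)\,t^{-\frac12\dim H}\,e^{-\frac\pi t(k-z_G)^2}\Big(1+O\big(t^{\frac12}\big)\Big).
\]
Here $w:=k+z^G$, the face $H\supset G$ is generated by the $a_j$ with $a_j\cdot w\in\Z$, and $\omega(G,H):=\int_{H+V_G}e^{-\pi u^2}du$ is the solid angle of $H$ along $G$.
\end{corollary}

In rank one the exponentials in this sum are distinct, so it gives the true order of growth. In higher rank, several dominant pairs can have the same complex value $(k-z_G)^2$, and their series might cancel to all orders. An expansion alone therefore does not determine the growth at every $z$. Our second main result does. By a \emph{trigonometric polynomial} $\Theta(T)$ we mean a finite linear combination of functions $e^{i\lambda T}$ with $\lambda\in\R$.

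\begin{theorem}\label{growth}
Let $C$ be any rational cone of dimension $n$.
\begin{itemize}[leftmargin=*,align=left]
\item[\rm(i)] Let $d=0$. For every $z\in\C^n$ there are $\nu\in\Z$ and a trigonometric polynomial $\Theta\ne0$ such that
\[
F_{C,d}(z;it)=t^{\frac\nu2}e^{\frac{\pi h(z)}t}\Big(\Theta\big(\tfrac1t\big)+O\big(t^{\frac12}\big)\Big)\qquad(t\to0^+).
\]
In particular,
\begin{equation}\label{rate}
\limsup_{t\to0^+}\,t\log|F_{C,d}(z;it)|=\pi h(z).
\end{equation}
\item[\rm(ii)] There is a nonzero finite sum $\Pi(d)=\sum_{k\in L^*}n_ke(d\cdot k)$ with $n_k\in\Z$, depending only on $L$ and $C$, with the following property. If $\Pi(d)\neq0$, then the conclusions of {\rm(i)} hold for every $z\in\C^n$.
\item[\rm(iii)] For $L=\Z^2$ there are $C$, $z$, and a rational $d$ for which \eqref{rate} fails.
\end{itemize}
\end{theorem}

False theta functions are signed sums of partial theta functions, so cancellation is to be expected for them. Even so, it never continues indefinitely. Recall that a \emph{quasi-polynomial} on $L$ is a function which is polynomial on each coset of a sublattice of finite index.

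\begin{theorem}\label{false}
Let $f(\tau)$ be a finite sum of series
\[
\sum_{m\in C\cap L}p(m)\,e\big((m+d)\cdot z\big)q^{\frac12(m+d)^2},
\]
where $p$ is a quasi-polynomial and $n,L,C,d,z,p$ may vary from one summand to the next. If $f\not\equiv0$, then for each $|\theta|<\pi/2$ there are $h\in\R$, $\nu\in\Z$, and a trigonometric polynomial $\Theta\ne0$ such that
\[
f(it)=|t|^{\frac\nu2}e^{\frac{\pi h}{|t|}}\Big(\Theta\big(\tfrac1{|t|}\big)+O\big(|t|^{\frac12}\big)\Big)\qquad(t\to0,\ \arg t=\theta).
\]
\end{theorem}

\begin{remarks}\
\begin{itemize}[leftmargin=*,align=left]
\item[(i)] The proof of Theorem \ref{false} gives the complete expansion of $f$. It applies at rational points, and to the regularized characters of \cite{CM} for all values of the regularization parameter; see Section \ref{sec6}.
\item[(ii)] The Gaussian integral representation and the idea of moving its contour are taken from \cite{CM}; see also \cite{HLSS,Mu}. We organize the residues with Langlands' combinatorial lemma. The resulting sum over faces is analogous to Paradan's decomposition of partition functions (see \cite[Theorem 3.33]{DPV}) and to the decomposition of generalized error functions in \cite{ABMP,Na}.
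\item[(iii)] Theorem \ref{growth} is not proved by inspecting coefficients. We show that cancellation to all orders forces an identity among the $M_G(w;s)$ for all $s\in\C^*$, including those with $\tau\notin\mathbb H$. For $d=0$ this is contradicted by letting $s\to\infty$. For other $d$, repeated Stokes jumps reduce it to an integer relation among the numbers $e(d\cdot k)$.
\end{itemize}
\end{remarks}

Section \ref{sec2} treats Mordell integrals and the combinatorial lemma. We prove Theorem \ref{main} for unimodular cones in Section \ref{sec3} and for all cones in Section \ref{sec4}. Corollary \ref{lead} and Theorem \ref{growth} are proved in Section \ref{sec5}, and Theorem \ref{false} in Section \ref{sec6}.

\section{Auxiliary functions}\label{sec2}

In this section $s$ is any nonzero complex number.

\subsection{Mordell integrals}
Let $U$ be a Euclidean space with linear coordinates $u_j$, not necessarily orthonormal. Let $r\le\dim U$, let $b\in\C^r$, and let $P$ be an entire function of exponential type on $U\otimes\C$. Define
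\begin{equation}\label{defI}
\cI(s):=\int_U\frac{P(su)\,e^{-\pi u^2}}{\prod_{j=1}^r(1-e(b_j+su_j))}\,du .
\end{equation}
The poles in $u_j$ are the points $\xi=(l-b_j)/s$ with $l\in\Z$. We let $u_j$ run along the real line, passing above real poles $\xi\ge0$ and below real poles $\xi<0$. In other words,
\begin{equation}\label{rule}
\xi\text{ lies above the path}\iff\im\big(e^{-i\delta}\xi\big)>0\text{ for all small }\delta>0.
\end{equation}
We use this rule for all such integrals unless we say otherwise. It agrees with \eqref{bv} when $\eta_1,\dots,\eta_r>0$, since the substitution there moves $\xi$ to $e^{-i\delta}\xi-i\epsilon\eta_j$. Let $\cI^-(s)$ be the integral with the sides reversed at all nonzero real poles.

For estimates, draw the disjoint discs of radius $\frac14\min(1,|s|^{-1})$ about the poles. Replace the part of the real line inside each disc by the boundary arc on the appropriate side. On the product of these paths, $\im u$ is bounded and $\dist(b_j+su_j,\Z)\ge\frac14\min(1,|s|)$. Hence
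\begin{equation}\label{pathbound}
\big|e^{-\pi u^2}\big|\ll e^{-\pi|u|^2},\qquad |1-e(b_j+su_j)|\gg\min(1,|s|).
\end{equation}
So, for any choice of sides, $\cI(s)$ is bounded in $b$ for fixed $s$, and
\begin{equation}\label{crude}
\cI(s)\ll|s|^{-r}\qquad\text{uniformly for }b\in\C^r,\ 0<|s|\le1.
\end{equation}

By periodicity we may suppose that $|\re b_j|\le\frac12$. For $J\subset\{1,\dots,r\}$, let $g_\nu$ be the homogeneous part of degree $\nu$ in the Taylor series of
\[
g(u):=P(u)\prod_{j\in J}(b_j+u_j)\prod_{j=1}^r\frac1{1-e(b_j+u_j)}.
\]
The next result uses the classical device of keeping the poles nearest to the saddle point under the integral sign.

\begin{theorem}\label{uniform}
Let $\lambda>0$. There is a constant $\gamma$, depending only on $\lambda$, $P$, $U$, and the coordinates, with the following property. If $|\re b_j|\le\frac12$ for all $j$ and $|b_j|\ge\lambda$ for $j\notin J$, then for $0<|s|\le1$ and $N\in\N_0$,
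\[
\bigg|\cI(s)-\sum_{\nu<N}s^\nu\int_U\frac{g_\nu(u)\,e^{-\pi u^2}}{\prod_{j\in J}(b_j+su_j)}\,du\bigg|\le\gamma^{N+1}\sqrt{N!}\,|s|^N\prod_{j\in J}\frac{1+|b_j|}{|s|+|b_j|}.
\]
In particular, for $J=\{1,\dots,r\}$ the expansion is uniform in all $b$ and in $\arg s$.
\end{theorem}

\begin{proof}
Denote the last product by $W$, and note that $W\ge1$. For some $\rho>0$ independent of $b$, the function $g$ is holomorphic and $\ll\prod_{j\in J}(1+|b_j|)$ on $|u|\le2\rho$. Thus $g_\nu(u)\ll(|u|/2\rho)^\nu\prod_{j\in J}(1+|b_j|)$. On the paths we have $|b_j+su_j|\ge|s|/4$, and so
\[
|s|+|b_j|\le(5+4|u_j|)\,|b_j+su_j|.
\]
We claim that on the paths, with a constant $\gamma_1$,
\[
\frac{g(su)-\sum_{\nu<N}g_\nu(su)}{\prod_{j\in J}(b_j+su_j)}\ll W\Big(\frac{|su|}\rho\Big)^Ne^{\gamma_1|u|}.
\]
For $|su|\le\rho$, this follows by summing the bounds for $g_\nu$ over $\nu\ge N$. For $|su|>\rho$, summing them over $\nu<N$ handles the polynomial. The remaining part is $\ll|P(su)||s|^{-r}\le|P(su)|(|u|/\rho)^r$ by \eqref{pathbound}. This proves the claim. Now integrate against $|e^{-\pi u^2}|$ and use $|u|^N\le\sqrt{N!}\,e^{|u|^2/2}$.
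\end{proof}

The integrals in Theorem \ref{uniform} are the generalized complementary error functions of \cite{ABMP,Na}, with polynomial insertions, at complex arguments proportional to $b_j/s$.

\subsection{Mordell sums are determined by their expansions}
For fixed $b$, the choice $J=\{j:b_j=0\}$ in Theorem \ref{uniform} gives an asymptotic expansion $\cI(s)\sim\widetilde\cI(s)\in\C((s))$, which is the same in every direction. A \emph{Mordell sum} is a finite sum
\[
f(s)=\sum_ic_i\,s^{m_i}\,\cI_i(s)\qquad(c_i\in\C,\ m_i\in\Z),
\]
where the data $U_i,P_i,\dots$ of the integrals may vary. We define $\widetilde f$ and $f^-$ by replacing $\cI_i$ with $\widetilde\cI_i$ and $\cI_i^-$. The following lemma plays the role of the uniqueness theorem for lateral Borel sums.

\begin{lemma}\label{rigid}
If $\widetilde f=0$, then $f(s)=f^-(s)=0$ for all $s\in\C^*$.
\end{lemma}

\begin{proof}
We may multiply $f$ by a power of $s$, and enlarge $U_i$ by orthogonal directions on which only the Gaussian depends. So assume that $m_i=\dim U_i$. Write $\cI_i(s)=\langle D_{i,s},e^{-\pi u^2}\rangle$. The distribution $D_{i,s}$ is $P_i(su)$ times a tensor product of tempered distributions in one variable, in which real poles are read as $(u_j-\xi\pm i0)^{-1}$ according to \eqref{rule}. Fix $s_0\neq0$ and $\psi\in C_c^\infty(\R)$, and put
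\[
f_\psi(s):=\sum_ic_is^{m_i}\big\langle D_{i,s},\psi(u^2)\big\rangle .
\]
For $|s|<2|s_0|$, only finitely many poles $(l-b_j)/s$ come near the support of $\psi(u^2)$. The nonzero ones are far from the support if $s$ is small. They are nonreal if $0<\arg(s/s_0)<\delta_0$, for a suitable $\delta_0$. Hence $f_\psi$ is holomorphic on the union of a punctured disc about $0$ and the sector $\{0<\arg(s/s_0)<\delta_0,\ |s|<2|s_0|\}$. By \eqref{rule} and the continuity of tensor products, $f_\psi(e^{i\delta}s_0)\to f_\psi(s_0)$ as $\delta\to0^+$.

For small $s$ we have a convergent expansion $D_{i,s}=\sum_\nu s^\nu D_i^{(\nu)}$ near the support. Here $D_i^{(\nu)}=g_{\nu+|J|}(u)\prod_{j\in J}(u_j+i0)^{-1}$ is homogeneous of degree $\nu$. Therefore
\[
f_\psi(s)=\sum_\nu s^\nu\Lambda_\nu(\psi),\qquad \Lambda_\nu(\psi):=\sum_ic_i\big\langle D_i^{(\nu-m_i)},\psi(u^2)\big\rangle .
\]
Each $\Lambda_\nu$ is a tempered distribution supported in $[0,\infty)$. Homogeneity and $m_i=\dim U_i$ give
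\[
\Lambda_\nu\big(e^{-\pi T\xi}\big)=T^{-\frac\nu2}\Lambda_\nu\big(e^{-\pi\xi}\big)\qquad(T>0),
\]
and $\Lambda_\nu(e^{-\pi\xi})$ is the coefficient of $s^\nu$ in $\widetilde f$. So the Laplace transform of $\Lambda_\nu$ vanishes, and $\Lambda_\nu=0$. Thus $f_\psi$ vanishes near $0$, hence on the sector, hence at $s_0$.

Now take $\psi(\xi)=e^{-\pi\xi}\chi(\xi/T)$, where $\chi\in C_c^\infty(\R)$ equals $1$ near $0$. As $T\to\infty$, $P_i(s_0u)\psi(u^2)$ tends to $P_i(s_0u)e^{-\pi u^2}$ in the Schwartz space. It follows that $f(s_0)=0$. For $f^-$, use the sector on the other side of $s_0$.
\end{proof}

\begin{lemma}\label{mainterm}
Let $s$ lie on a fixed ray, and let $\theta:=\arg t$, where $t=s^2$. Consider $f(s)=\sum_Ae^{-\pi A/t}f_A(s)$, where the $A$ are distinct complex numbers and the $f_A$ are Mordell sums. Suppose that $|f_A(s)|\le\gamma_A|s|^{-m}$ for $|s|\le1$, with $m$ fixed, $\gamma_A\ge1$, and $\sum_A\gamma_Ae^{-\pi\re(e^{-i\theta}A)}<\infty$.
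\begin{itemize}[leftmargin=*,align=left]
\item[\rm(i)] If all $\widetilde f_A$ vanish, then $f(s)=0$.
\item[\rm(ii)] Otherwise let $h:=\max\{-\re(e^{-i\theta}A):\widetilde f_A\ne0\}$. There are $\nu\in\Z$ and a trigonometric polynomial $\Theta\neq0$ with
\[
f(s)=|s|^\nu e^{\frac{\pi h}{|t|}}\Big(\Theta\big(\tfrac1{|t|}\big)+O(|s|)\Big).
\]
In particular $\limsup_{s\to0}|t|\log|f(s)|=\pi h$, and $f\not\equiv0$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{rigid}, we may discard all $A$ with $\widetilde f_A=0$. This proves (i). Only finitely many $A$ have $\re(e^{-i\theta}A)$ below any given bound. So the $A$ with $-\re(e^{-i\theta}A)<h$ contribute $O(e^{\pi(h-\epsilon)/|t|})$ for some $\epsilon>0$. Let $\nu$ be the least exponent occurring in the remaining $\widetilde f_A$. Their coefficients of $s^\nu$ form a trigonometric polynomial with the distinct frequencies $-\pi\im(e^{-i\theta}A)$. It is nonzero, so it has positive mean square and does not tend to $0$.
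\end{proof}

\subsection{A combinatorial lemma}\label{comb}
Let $a_1,\dots,a_n$ be a basis of $\R^n$. For $I\subset\{1,\dots,n\}$, the index $I$ refers to the span $V_I$ of the $a_i$ with $i\in I$. Fix $p\in\R^n$. For $I\subset J$, write $p_J=\sum_{j\in J}c_ja_j$ and put
\[
\alpha_{I,J}:=\prod_{j\in J\setminus I}\one_{c_j>0},\qquad\beta_{I,J}:=\prod_{j\in J\setminus I}\big(-\one_{a_j\cdot p^I>0}\big).
\]
Both are $0$ if $I\not\subset J$. The following is a form of Langlands' combinatorial lemma (see \cite{AK} for a discussion). We include the proof because we need it for all $p$, including those on walls.

\begin{lemma}\label{langlands}
The square matrices $\alpha$ and $\beta$ are inverse to each other.
\end{lemma}

\begin{proof}
It suffices to show that $\beta\alpha=1$. For $I\subset J$, we have
\[
(\beta\alpha)_{I,J}=\prod_{j\in J\setminus I}\big(\one_{c_j>0}-\one_{a_j\cdot p^I>0}\big),\qquad\sum_{j\in J\setminus I}c_j\,\big(a_j\cdot p^I\big)=p_J\cdot p^I=|p_J-p_I|^2.
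\]
Let $I\ne J$. If $p_J\ne p_I$, then $c_j$ and $a_j\cdot p^I$ have the same sign for some $j$, so one factor vanishes. If $p_J=p_I$, then $c_j=a_j\cdot p^I=0$ for all $j\in J\setminus I$, so every factor vanishes.
\end{proof}

\section{Expansions of $F_{C,d}$ if $C$ is unimodular}\label{sec3}

A cone is \emph{unimodular} if it is generated by part of a basis of $L$. Let $a_1,\dots,a_n$ be a basis of $L$, and choose $\eta\in\R^n$ with all $a_j\cdot\eta>0$. On $V_I^\perp$ we use the coordinates $u_j=a_j\cdot u$, $j\notin I$. We first move a contour across a single pole in each coordinate.

\begin{lemma}\label{local}
Let $f$ be entire on $\C^n$, with Gaussian decay on every set where $\im u$ is bounded. Let $v\in\C^n$, and define $\alpha$ using $p=\im(e^{-i\delta}v)$ for small $\delta>0$. Then
\[
\int_{\R^n+i\eta}\frac{f(u)\,du}{\prod_j(-2\pi i\,a_j\cdot u)}=\sum_I\alpha_{\emptyset,I}\,X_I,\qquad X_I:=\frac1{\vol_I}\int_{V_I^\perp}\frac{f(u-v^I)\,du}{\prod_{j\notin I}\big(-2\pi i\,a_j\cdot(u-v^I)\big)}.
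\]
\end{lemma}

\begin{proof}
Define $Y_I$ like $X_I$, but with every path passing above its pole. The left-hand side is $Y_\emptyset$. The measure $du/\vol_I$ equals $\prod_{j\notin I}du_j$ divided by the covolume of $L$, so these normalizations are compatible with taking residues. By \eqref{rule}, the $j$th path in $X_I$ passes below its pole exactly when $a_j\cdot p^I>0$. An integral passing below equals the one passing above plus $2\pi i$ times the residue. The latter is minus the integral in which the $j$th factor is removed and $f$ is restricted to $a_j^\perp$. Doing this in each coordinate gives $X_I=\sum_J\beta_{I,J}Y_J$. The claim follows from Lemma \ref{langlands}.
\end{proof}

\begin{lemma}\label{unimod}
Formula \eqref{exact} holds for unimodular cones.
\end{lemma}

\begin{proof}
The directions orthogonal to $C$ contribute the same factor $e(d^C\cdot z^C)e^{-\pi t(d^C)^2}$ to both sides. So we may assume that $C$ is generated by $a_1,\dots,a_n$. We have the Gaussian integral
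\begin{equation}\label{gauss}
e(m\cdot z)e^{-\pi tm^2}=s^{-n}\int_{\R^n+i\eta}e(m\cdot w)\,e^{-\frac\pi t(w-z)^2}dw\qquad(m\in\R^n),
\end{equation}
which is valid for any real $\eta$. Summing it gives
\begin{equation}\label{intrep}
F_{C,d}(z;it)=s^{-n}\int_{\R^n+i\eta}\frac{e(d\cdot w)\,e^{-\frac\pi t(w-z)^2}}{\prod_j(1-e(a_j\cdot w))}\,dw.
\end{equation}

We separate the poles by a rapidly convergent partial fraction expansion. Choose $\psi\in C_c^\infty((-1,0))$ with integral $1$, and put $\varphi(\xi):=\int\psi(\rho)e(\rho\xi)d\rho$. Then $\varphi$ is entire, $\varphi(0)=1$, and $\varphi(\xi)\ll(1+|\xi|)^{-2}e^{2\pi|\im\xi|}$. Poisson summation for the function $\rho\mapsto e(\rho\xi)\int_{-\infty}^\rho\psi$ gives
\begin{equation}\label{pf}
\frac1{1-e(\xi)}=\sum_{l\in\Z}\frac{\varphi(\xi-l)}{-2\pi i(\xi-l)}
\end{equation}
for $\im\xi>0$, and hence for all $\xi\notin\Z$. Inserting this into \eqref{intrep}, we get $F_{C,d}(z;it)=s^{-n}\sum_{\kappa\in L^*}\Phi_\kappa(1)$, where
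\[
\Phi_\kappa(\lambda):=\int_{\R^n+i\eta}\frac{f_\kappa(\lambda u)\,du}{\prod_j(-2\pi i\,a_j\cdot u)},\qquad f_\kappa(u):=e\big(d\cdot(\kappa+u)\big)\,e^{-\frac\pi t(\kappa+u-z)^2}\prod_j\varphi(a_j\cdot u).
\]
The function $\Phi_\kappa$ is holomorphic in the sector $|\arg(\lambda/s)|<\pi/4$, which contains the positive axis. On that axis it is constant, by rescaling and Cauchy's theorem. Hence $\Phi_\kappa(1)=\Phi_\kappa(s)$.

Apply Lemma \ref{local} to $f_\kappa(su)$ with $v=(\kappa-z)/s$. Let $G$ be the face generated by the $a_i$ with $i\in I$, and put $k:=\kappa_I\in L_G^*$ and $w:=k+z^G$. Then $\alpha_{\emptyset,I}=1$ exactly when $(G,k)$ is active. Also $\kappa+s(u-v^I)=w+su$. Therefore
\[
s^{-n}\Phi_\kappa(s)=\sum_{I:\ (G,k)\text{ active}}\frac{e^{-\frac\pi t(k-z_G)^2}}{s^{|I|}\vol_G}\int_{V_G^\perp}e\big(d\cdot(w+su)\big)\,e^{-\pi u^2}\prod_{j\notin I}\frac{\varphi\big(a_j\cdot(w+su-\kappa)\big)}{-2\pi i\,a_j\cdot(w+su-\kappa)}\,du.
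\]
For fixed $I$ and $k$, the integers $a_j\cdot\kappa$ with $j\notin I$ vary freely. For all of them we can use the paths of Section \ref{sec2} with $b_j=a_j\cdot w$. On these paths, the sum of the absolute values in \eqref{pf} at $\xi=b_j+su_j$ is $\ll e^{2\pi|su_j|}$. This is uniform in $k$, because $\im w=y^G$. So the sum over $\kappa$ converges absolutely, and \eqref{pf} turns it into \eqref{exact}.
\end{proof}

\section{Expansions of $F_{C,d}$ if $C$ is arbitrary}\label{sec4}

Subdividing $C$ creates interior faces, and we must show that their contributions cancel exactly.

Let $K$ be a rational cone, and let $S$ be the largest subspace contained in $K$. Write $R_K$ and $M_K$ for the functions \eqref{defR} attached to the smallest face $S$ of the cone $K$. For $K=C+V_G$ they are the functions $R_G$ and $M_G$ above. The cone $K/S$ is the support of a fan of cones that are unimodular for $L/L_S$ \cite[Section 2.6]{Fu}. Lift the generators of its rays to $L$. Inclusion--exclusion gives integers $\mu_\sigma$, indexed by the cones of the fan, such that
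\begin{equation}\label{rational}
\one_K=\sum_\sigma\mu_\sigma\one_{S+\sigma},\qquad R_K(w)=\frac{e(d\cdot w)}{\vol_S}\sum_\sigma\mu_\sigma\prod_{a}\frac1{1-e(a\cdot w)},
\end{equation}
where $a$ runs over the generators of $\sigma$. All of these satisfy $a\cdot\eta>0$. Hence $M_K(w;s)$ is $e(d\cdot w)$ times a fixed linear combination of integrals \eqref{defI}, with $U=S^\perp$, $P(u)=e(d\cdot u)$, and the numbers $a\cdot w$ as the $b_j$. In particular, \eqref{crude} and Theorem \ref{uniform} apply to it. For $w\in\C^n$ and $s\in\C^*$, put
\[
\cA_K(w;s):=\begin{cases}s^{-\dim S}M_K(w;s)&\text{if }w_S\in L_S^*,\\0&\text{otherwise,}\end{cases}
\]
and put $\cA_\emptyset:=0$.

\begin{lemma}\label{valuation}
If rational cones $K_i$ satisfy $\sum_in_i\one_{K_i}=0$, then $\sum_in_i\cA_{K_i}(w;s)=0$ for all $w\in\C^n$ and $s\in\C^*$.
\end{lemma}

\begin{proof}
By Lemma \ref{rigid}, it suffices to prove this for the expansions $\widetilde\cA_{K_i}$.

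First let $w$ be real. Since $\sum_in_iF_{K_i,d}=0$, it is enough to show that
\begin{equation}\label{realw}
F_{K,d}(w;it)\sim\widetilde\cA_K(w;s)\qquad(s\to0^+).
\end{equation}
By \eqref{gauss}, $F_{K,d}(w;it)=s^{-n}\langle D,e^{-\pi(u-w)^2/t}\rangle$, where $D$ is the tempered distribution
\[
D(u):=\sum_{m\in K\cap L}e\big((m+d)\cdot u\big)=\sum_{k\in L_S^*}\delta_k(u_S)\,R_K\big(k+u^S+i0\eta\big).
\]
Here $\delta_k$ is the Dirac mass, and the second equality is Poisson summation over $L_S$. On the other hand, rescaling the integral in \eqref{defR} gives $\cA_K(w;s)=s^{-n}\langle D',e^{-\pi(u-w)^2/t}\rangle$ for a tempered distribution $D'$ independent of $s>0$. By \eqref{rule}, $D'=D$ near $w$; if $w_S\notin L_S^*$, both vanish there. So the two pairings differ by $O(s^N)$ for every $N$, which proves \eqref{realw}.

Now let $w$ be arbitrary. Let $E\subset L$ be a finite set containing a basis of each lattice $L_{S_i}$ and all the generators $a$ in \eqref{rational} for the cones $K_i$. Put $E_0:=\{a\in E:a\cdot w\in\Z\}$ and
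\[
Y:=\{w'\in\C^n:\ a\cdot w'=a\cdot w\text{ for }a\in E_0,\quad a\cdot w'\notin\Z\text{ for }a\in E\setminus E_0\}.
\]
The set $Y$ is the complexification of a real affine space, with a locally finite union of hyperplanes removed. So it is connected, and a holomorphic function on $Y$ that vanishes at its real points is zero. Each condition $w'_{S_i}\in L_{S_i}^*$ holds everywhere or nowhere on $Y$. On $Y$, each coefficient of $\widetilde\cA_{K_i}(w';s)$ is $e(d\cdot w')$ times a fixed polynomial in the $(1-e(a\cdot w'))^{-1}$ with $a\in E\setminus E_0$, and is therefore holomorphic. The identity thus extends from the real points of $Y$ to $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Absolute convergence holds because $M_G(k+z^G;s)$ is bounded in $k$. For $v\in\C^n$, define a set $C_v\subset\R^n$ by
\[
\one_{C_v}(m):=\lim_{\delta\to0^+}\lim_{\epsilon\to0^+}\one_C\big(\im(e^{-i\delta}v)+\epsilon m\big).
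\]
Since $C$ is polyhedral, there are two possibilities for all small $\delta$. Either $\im(e^{-i\delta}v)\notin C$, and then $C_v=\emptyset$. Or this vector stays in $G^\circ$ for one face $G$, and then $C_v=C+V_G$ and $v\in V_G\otimes\C$. Take $v=(w-z)/s$. In the second case $w^G=z^G$, and $\cA_{C_v}(w;s)=0$ unless $w_G\in L_G^*$. Hence \eqref{exact} is the identity
\[
F_{C,d}(z;it)=\sum_{w\in\C^n}e^{-\frac\pi t(w-z)^2}\,\cA_{C_{(w-z)/s}}(w;s).
\]
The map $\one_C\mapsto\one_{C_v}$ is linear. By Lemma \ref{valuation}, both sides are therefore linear in $\one_C$. As $\one_C$ is an integer combination of indicator functions of unimodular cones, Lemma \ref{unimod} proves (i).

(ii) The sum in (ii) is finite, and we apply Theorem \ref{uniform} with $J=\{j:b_j=0\}$ to its terms. The omitted pairs satisfy $\re(e^{-i\theta}(k-z_G)^2)\ge B+\epsilon$ for some $\epsilon>0$. By \eqref{crude}, their total is $O(|s|^{-n}e^{-\pi(B+\epsilon)/|t|})$.
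\end{proof}

\section{Asymptotic behavior of $F_{C,d}$}\label{sec5}

\subsection{The dominant pairs}\label{dom}
For $s>0$, the vector in \eqref{active} is a positive multiple of $-y_G-\tan\delta\,(k-x_G)$. Moreover
\[
-\re(k-z_G)^2=|y_G|^2-|k-x_G|^2 .
\]
If $-y_G\in G^\circ$, then every $(G,k)$ is active. For any other active pair, $-y_G\in H^\circ$ for a proper face $H$ of $G$. In that case $y_H=y_G$, $k_H\in L_H^*$, and $k-x_G\notin V_H$, so
\[
|y_G|^2-|k-x_G|^2<|y_H|^2-|k_H-x_H|^2\le h(z).
\]
Thus the dominant pairs are exactly the active pairs that maximize $-\re(k-z_G)^2$.

\begin{proof}[Proof of Corollary \ref{lead}]
Let $J:=\{j:a_j\in H\setminus G\}$, and use $(-2\pi i\xi)^{-1}=\int_0^\infty e(\rho\xi)d\rho$ for $\im\xi>0$. The coefficient of the lowest power $s^{-|J|}$ in the expansion of $M_G(w;s)$ is $R_H(w)$ times
\[
\frac{\vol_H}{\vol_G}\int_{V_G^\perp+i\eta}\frac{e^{-\pi u^2}du}{\prod_{j\in J}(-2\pi i\,a_j\cdot u)}=\frac{\vol_H}{\vol_G}\int_{\R_{\ge0}^J}e^{-\pi\left(\sum_j\rho_ja_j^G\right)^2}d\rho=\omega(G,H).
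\]
Since $\omega(G,H)R_H(w)\ne0$, the claim follows from Theorem \ref{main} (ii).
\end{proof}

Let $A$ be the value of $(k-z_G)^2$ at some dominant pair, and put
\begin{equation}\label{group}
f_A(s):=\sum_{\substack{(G,k)\ \mathrm{dominant}\\(k-z_G)^2=A}}s^{-\dim G}M_G\big(k+z^G;s\big)\qquad(s\in\C^*).
\end{equation}
For $s>0$ this is the total coefficient of $e^{-\pi A/t}$ in \eqref{exact}. By \eqref{crude} and Lemma \ref{mainterm}, parts (i) and (ii) of Theorem \ref{growth} follow once we show that $\widetilde f_A\ne0$.

\subsection{The case $d=0$}

\begin{proof}[Proof of Theorem \ref{growth} (i)]
Write each $M_G(w;s)$ in \eqref{group} by means of \eqref{rational}. Choose $\phi\in(0,\pi)$ such that the line $e^{i\phi}\R$ contains no nonzero number $l-a\cdot w$, where $l\in\Z$ and $a,w$ run over the finitely many vectors that occur. Let $s=\rho e^{i\phi}$ with $\rho\to\infty$.

The line $a\cdot w+e^{i\phi}\R$ has positive distance from $\Z\setminus\{a\cdot w\}$. So for a small $\epsilon>0$ independent of $\rho$, we may integrate over $V_G^\perp+i\epsilon\eta/\rho$. For $u\in V_G^\perp$, the factors of the integrand become
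\[
\Big(1-e\big(a\cdot w+e^{i\phi}(\rho\,a\cdot u+i\epsilon\,a\cdot\eta)\big)\Big)^{-1}.
\]
The argument lies on a fixed line at positive distance from $\Z$, so these factors are bounded. They tend to $1$ if $a\cdot u>0$ and to $0$ if $a\cdot u<0$. By dominated convergence,
\[
M_G\big(w;\rho e^{i\phi}\big)\longrightarrow\frac1{\vol_G}\int_{V_G^\perp}\sum_\sigma\mu_\sigma\one_{(V_G+\sigma)^\vee}(u)\,e^{-\pi u^2}du,
\]
where $K^\vee:=\{u:m\cdot u\ge0\text{ for all }m\in K\}$. Linear relations among indicator functions of closed convex cones remain true for the dual cones \cite[Chapter IV, Section 1]{Ba}. Hence the sum over $\sigma$ is the indicator function of $(C+V_G)^\vee$. This cone contains a neighborhood of $\eta$ in $V_G^\perp$, so the limit is positive.

Let $m$ be the least dimension of a face in \eqref{group}. Then $s^mf_A(s)$ has a positive limit, so $f_A\not\equiv0$. Lemma \ref{rigid} now gives $\widetilde f_A\neq0$.
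\end{proof}

\subsection{The case $d\neq0$}
Positivity is now lost, and we use the jumps of the Mordell integrals instead. Fix $z$. A \emph{term} is a pair $(K,w)$, where $K$ is a rational cone with largest subspace $S$, and $w=k+z^S$ with $k\in L_S^*$. Its \emph{flat} is $w+S^\perp\otimes\C$, and its \emph{depth} is $n-\dim S$. Put
\[
T_K(w):=e^{-\frac\pi t(w-z)^2}\cA_K(w;s),
\]
and define $T_K^-(w)$ in the same way using the integrals $\cI^-$. For $a\in L\setminus S$ and $l\in\Z$, put
\[
w_{a,l}:=w+(l-a\cdot w)\frac{a^S}{(a^S)^2}.
\]

\begin{lemma}\label{jump}
Let $(K,w)$ be a term of depth $r$, and let $s$ run over a fixed ray. Then
\[
T_K^-(w)-T_K(w)=\sum_a\sum_l\pm\,T_{K+\R a}(w_{a,l})+\sum_{(K',w')}n'\,T_{K'}(w').
\]
Here $a$ runs over lifts of the primitive generators of the edges of $K/S$, and $l$ runs over the integers with $(l-a\cdot w)/s\in\R\setminus\{0\}$. The terms $(K',w')$ have depth at most $r-2$, their flats lie in that of $(K,w)$, and $w'-w\in s\R^n$. The cones $K'$ and the integers $n'$ belong to finite sets depending only on $K$ and $L$. The sums are finite if $s\notin\R$.
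\end{lemma}

\begin{proof}
First let $K=S+\sigma$ with $\sigma$ as in \eqref{rational}. A \emph{variant} of $T_K(w)$ is the same integral with any choice of sides at the real poles. Let $a$ be a generator of $\sigma$, and move the path of $a\cdot u$ across a real pole $\xi=(l-a\cdot w)/s$. There, $2\pi i$ times the residue of $(1-e(a\cdot w+s\,a\cdot u))^{-1}$ is $-1/s$. We also have $\vol_{S+\R a}=|a^S|\vol_S$ and
\[
(w_{a,l}-z)^2=(w-z)^2+\frac{t\,\xi^2}{(a^S)^2}.
\]
So the integral changes by plus or minus a variant of $T_{K+\R a}(w_{a,l})$.

If $s\notin\R$, each coordinate has at most one real pole. If $s\in\R$, the sum over all poles converges absolutely, because of the factor $e^{-\pi\xi^2/(a^S)^2}$ and \eqref{pathbound}. Change the sides in one coordinate at a time. By induction on the depth, any variant differs from $T_K(w)$ by an integer combination of terms with smaller flats and with $w'-w\in s\R^n$. Each such term is reached in at most $r!$ ways. Applying this to $T_K^-(w)$ gives the claim, with a sign $\pm$ that depends only on the sign of $\xi$.

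For general $K$, sum these identities with the weights $\mu_\sigma$. Let $a$ generate a ray of the fan. Taking tangent cones at $a$ in \eqref{rational} gives
\[
\one_{K+\R a}=\sum_{\sigma\ni a}\mu_\sigma\one_{S+\sigma+\R a}.
\]
By Lemma \ref{valuation}, the terms belonging to $(a,l)$ add up to $\pm T_{K+\R a}(w_{a,l})$. If $a$ does not lie on an edge of $K/S$, this is zero or comes from a term of depth at most $r-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{growth} (ii)]
A \emph{relation of depth $r$} is an identity
\[
\sum_in_i\,\widetilde\cA_{K_i}(w_i;s)=0\qquad(n_i\in\Z\setminus\{0\})
\]
among finitely many terms, subject to two conditions:
\begin{itemize}[leftmargin=*,align=left]
\item[(a)] all terms have depth at most $r$ and the same value $A$ of $(w_i-z)^2$;
\item[(b)] the first term has depth $r$, its cone has dimension $n$, and no other term has the same flat.
\end{itemize}
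The \emph{size} of the relation is $\sum_i|n_i|+\max_i|\re w_i-x|$. Below, ``bounded'' means bounded in terms of $L$ and $C$ only.

Suppose that $\widetilde f_A=0$ in \eqref{group} for some $z$. This is a relation, since distinct faces have distinct spans. Its size is bounded, since dominant pairs satisfy $|k-x_G|=\dist(x_G,L_G^*)$. We show that a relation of depth $r\ge1$ and bounded size yields one of depth $r-1$ and bounded size. By Lemma \ref{jump}, the cones stay in a fixed finite set during the at most $n$ steps.

Let $X$ be the flat of the first term, and choose an edge of $K_1/S_1$, with primitive generator $a$. Put $X_l:=\{w\in X:a\cdot w=l\}$. The flat of any other term contains at most one $X_l$, since otherwise it would equal $X$. Hence there is an integer $l\ne a\cdot w_1$, at bounded distance from $\re(a\cdot w_1)$, such that $X_l$ lies in none of the other flats. Let $s$ run over the ray through $l-a\cdot w_1$. Put $w':=(w_1)_{a,l}$ and $A':=(w'-z)^2$.

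By Lemma \ref{rigid},
\[
\sum_in_i\big(T_{K_i}^-(w_i)-T_{K_i}(w_i)\big)=0.
\]
Lemma \ref{jump} turns this into a vanishing combination of terms $(K'',w'')$ of depth at most $r-1$, with bounded integer coefficients. Group these terms by the value of $(w''-z)^2$. Lemma \ref{mainterm} applies, because either the sum is finite, or $t>0$ and it is a sum of Gaussians over lattices. So the expansion of each group vanishes.

Consider the group with value $A'$. It contains $(K_1+\R a,w')$ with coefficient $\pm n_1$, and this term has flat $X_l$. No other term has this flat. For terms arising from $i\neq1$ this follows from the choice of $l$, and for $i=1$ it holds because distinct edges of $K_1/S_1$ are not parallel. The group is therefore a relation of depth $r-1$.

It remains to bound its size. Each of its points has the form $w''=w_i+su$ with $u\in S_i^\perp$ real. Since $w_i-z\in S_i\otimes\C$, we get
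\[
s^2u^2=A'-A=\frac{(l-a\cdot w_1)^2}{(a^{S_1})^2}.
\]
Taking square roots and real parts gives $|\re(w''-w_i)|=|l-\re(a\cdot w_1)|/|a^{S_1}|$. Thus $|\re w''-x|$ is bounded. For each cone only boundedly many terms satisfy such a bound, so the size is bounded.

We arrive at a relation of depth $0$. Its terms have $K_i=\R^n$ and $w_i\in L^*$, and it says that
\[
\sum_in_i\,e\big(d\cdot(w_i-w_1)\big)=0.
\]
By (b), the left-hand side is not identically zero as a function of $d$. Since the size is bounded, it belongs to a finite list of such functions, independent of $z$ and $d$. Let $\Pi$ be their product. If $\Pi(d)\ne0$, then $\widetilde f_A\ne0$ for every $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{growth} (iii)]
Take $C=\{m\in\R^2:m_1\ge|m_2|\}$, $d=(0,\frac12)$, and $z=(-i,\frac12)$. The face $G=C$ shows that $h(z)\ge\frac34$. For fixed $m_1$, the summands with $-m_1\le m_2\le m_1-1$ cancel in pairs under $m_2\mapsto-1-m_2$. Hence
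\[
F_{C,d}(z;it)=i\sum_{m\ge0}(-1)^me^{2\pi m-\pi t\left(m^2+(m+\frac12)^2\right)}\ll t^{-\frac12}e^{\frac\pi{2t}},
\]
and the left-hand side of \eqref{rate} is at most $\pi/2$.
\end{proof}

\section{False theta functions and regularized characters}\label{sec6}

\begin{proof}[Proof of Theorem \ref{false}]
Split $C$ into the relative interiors of unimodular cones $\sigma$, and split their lattice points into classes modulo $NL$. Each piece is a translate of $\sigma\cap NL$. For suitable $N$, this reduces us to the case where $p$ is a polynomial.

Let $E$ be the summand $e((m+d)\cdot z)e^{-\pi t(m+d)^2}$. In the standard coordinates,
\[
\frac{\partial E}{\partial d_j}=2\pi\big(iz_j-t(m_j+d_j)\big)E.
\]
By induction on $\deg p$, the weighted series is a combination of $d$-derivatives of $F_{C,d}(z;it)$, with coefficients in $\C[1/t]$. The active pairs do not depend on $d$. Differentiating \eqref{exact} only multiplies $R_G(w+su)$ by a polynomial in $w+su$. The resulting integrals are Mordell sums, and they satisfy \eqref{crude} with constants that grow polynomially in $k$, locally uniformly in $d$. This justifies termwise differentiation.

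Collecting equal exponentials, we obtain an expansion $f(it)=\sum_Ae^{-\pi A/t}f_A(s)$ as in Lemma \ref{mainterm}. Since $f$ is holomorphic and nonzero, it does not vanish on a segment of the ray. So part (ii) of that lemma applies.
\end{proof}

Suppose that $L$ has a rational Gram matrix and $\rho\in\Q$. Up to a constant factor, replacing $\tau$ by $\rho+\tau$ replaces $z$ by $z+\rho d$ and multiplies $p(m)$ by the periodic function $e(\rho m^2/2)$. Theorem \ref{false} and the expansion in its proof therefore hold at every rational point.

Finally, consider the regularized atypical characters of the algebras $W^0(p)_Q$, as defined in \cite{CM}. Apart from a common power of the Dedekind eta function, they are finite sums of partial theta series with elliptic variable linear in the regularization parameter $\varepsilon$. The weight is Kostant's partition function, which is a quasi-polynomial on each cone of a rational fan (see \cite{DPV}). So for every $\varepsilon\in\C^n$, Theorem \ref{false} applies to any two of them that do not vanish identically in $\tau$. Their quotient at $\tau=it$ is
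\[
t^{\frac{\nu_1-\nu_0}2}\,e^{\frac{\pi(h_1-h_0)}t}\,\frac{\Theta_1(1/t)+O(t^{1/2})}{\Theta_0(1/t)+O(t^{1/2})}\qquad(\Theta_0,\Theta_1\ne0).
\]
It can have a limit $\lambda\in\C^*$ only if $h_1=h_0$, $\nu_1=\nu_0$, and $\Theta_1=\lambda\Theta_0$. Conversely, under these conditions it tends to $\lambda$ along every set on which $|\Theta_0(1/t)|$ is bounded below. This proportionality is the higher rank form of the tangent condition in \cite[Theorem 1.3 (iv)]{BFM}.

\section{Future work}

Two questions remain. When several dominant pairs share an exponential, Theorem \ref{growth} shows that some coefficient of their combined series is nonzero, but it does not say which is the first. An explicit bound for $\nu$ would be useful. Also, the sum $\Pi$ constructed above is far from minimal, and we have not classified the pairs $(z,d)$ for which \eqref{rate} fails. In our example the failure comes from a reflection of the shifted lattice, and one may ask whether a symmetry is always responsible.

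\end{document}
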